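\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[top=1.3in,bottom=1.4in,left=1.0in,right=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathcal{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mass}{\mathfrak{m}_{a,B}}

\begin{document}

\title[The boundary Gauss--Bonnet--Chern mass]{A short proof of the invariance of the boundary Gauss--Bonnet--Chern mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Wei defined a Gauss--Bonnet--Chern mass for asymptotically flat half-manifolds and showed that it exists and is independent of the chart at infinity. We give a short, self-contained proof of their theorem. Both assertions come from one pair of exact identities for differential forms, and no expansion of the transition map between two charts is needed. The argument also expresses the mass through the Lovelock tensor and a boundary tensor.
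\end{abstract}

\maketitle

\section{Introduction}

A smooth complete Riemannian manifold $(M^n,g)$ with boundary and with one end is an asymptotically flat half-manifold of order $\tau$ if it has a \emph{chart at infinity}. This is a diffeomorphism $x$ from the complement of a compact set onto the complement of a closed half-ball in $\{x^n\ge0\}\subset\mathbb R^n$, in which
\begin{equation}\label{decay}
|g_{ij}-\delta_{ij}|+r|\partial g_{ij}|+r^2|\partial^2g_{ij}|=O(r^{-\tau}),\qquad r=|x|.
\end{equation}
As usual $r\to\infty$ along the end, so the sets $M_R=M\setminus\{r>R\}$ are compact and exhaust $M$.

Masses are defined as limits of flux integrals in a chart, and one must show that the limit exists and that the chart is irrelevant. For the ADM mass \cite{ADM} this was done by Bartnik \cite{Bartnik} and Chru\'sciel \cite{Chr1}. Ge--Wang--Wu \cite{GWW} and Li--Nguyen \cite{LN} found the Gauss--Bonnet--Chern (GBC) masses, which allow slower decay. On half-manifolds, the counterpart of the ADM mass is due to Almaraz--Barbosa--de Lima \cite{ABL}, and the counterparts of the GBC masses are due to Wang--Wei \cite{WW}. We recall the definition of the latter.

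Fix an integer $1\le a<\frac n2$. Repeated indices are summed, Greek indices run from $1$ to $n-1$, and a comma denotes partial differentiation. Let $\nn$ be the outward unit normal of $\partial M$, and let $L_{\alpha\beta}=\langle\nabla_{\partial_\alpha}\nn,\partial_\beta\rangle$ be the second fundamental form. For multi-indices $I,J$ of length $2m$ put
\[
\Rm_I^J=2^{-m}R_{i_1i_2}{}^{j_1j_2}\cdots R_{i_{2m-1}i_{2m}}{}^{j_{2m-1}j_{2m}},
\]
with the sign of the curvature chosen so that $R_{ij}{}^{ij}$ is the scalar curvature. In terms of generalized Kronecker symbols with $2a$ columns, set
\[
L_a=\delta^I_J\,\Rm_I^J,\qquad P_a^{ijkl}=\tfrac12\,\delta^{ijI}_{pqJ}\,\Rm_I^J\,g^{pk}g^{ql}.
\]
On $\partial M$, using symbols with $2a-1$ columns and letting \emph{all} indices run from $1$ to $n-1$, set\footnote{The scalar $\mathscr B^{a-1}$ is formed from the tangential part of the curvature tensor. Using coordinate components instead changes it by $O(r^{-(a+1)\tau-2a+1})$. For the values of $\tau$ considered here this is integrable on $\partial M$ and plays no role.}
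\[
\mathscr B^{a-1}=\delta^{iI}_{jJ}\,L_i^j\,\Rm_I^J,\qquad
Q_{a,a-2}^{\eta\beta\alpha\gamma}=\delta^{\eta\beta iI}_{pqjJ}\,L_i^j\,\Rm_I^J\,g^{p\alpha}g^{q\gamma}.
\]
Terms with the coefficient $a-1$ are to be omitted when $a=1$.

\begin{defn}[\cite{WW}]\label{def:mass}
Let $S_R^+=\{r=R\}$ and $S_R^{n-2}=S_R^+\cap\partial M$. Denote by $\nu$ and $\mu$ their outward Euclidean unit normals in $\mathbb R^n$ and $\mathbb R^{n-1}$, and by $d\sigma$ and $dl$ their Euclidean area elements. Put
\[
F(R)=\int_{S_R^+}g_{jk,l}P_a^{ijkl}\nu_i\,d\sigma+\int_{S_R^{n-2}}g_{n\beta}P_a^{n\beta n\alpha}\mu_\alpha\,dl+(a-1)\int_{S_R^{n-2}}Q_{a,a-2}^{\eta\beta\alpha\gamma}g_{\beta\alpha,\gamma}\mu_\eta\,dl.
\]
The boundary GBC mass is
\[
\mass(g)=c(n,a)\lim_{R\to\infty}F(R),\qquad c(n,a)=\frac{(n-2a)!}{2^a(n-1)!\,|\mathbb S^{n-1}|}.
\]
\end{defn}

The purpose of this note is to give a new proof of the main theorem of Wang and Wei.

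\begin{thm}[{\cite[Theorem 1.1]{WW}}]\label{main}
Let $(M^n,g)$ be an asymptotically flat half-manifold of order $\tau>\frac{n-2a}{a+1}$ with $L_a\in L^1(M)$ and $\mathscr B^{a-1}\in L^1(\partial M)$. Then the limit $\mass(g)$ exists, is finite, and has the same value in all charts at infinity of order greater than $\frac{n-2a}{a+1}$.
\end{thm}

The proof of invariance in \cite{WW} follows the classical route of \cite{Bartnik,Chr1,GWW,ABL}. A rigidity theorem shows that two charts differ by a Euclidean isometry and a small perturbation. One then computes the effect of the perturbation on each of the three integrals in $F(R)$ and finds that the changes cancel. Without boundary, Michel \cite{Michel} explained cancellations of this kind in general terms, and Herzlich \cite{Herz2} shortened the computation for the GBC mass by using double forms. Both arguments still rest on the rigidity theorem.

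Our proof needs neither the rigidity theorem nor the cancellation. We prove two exact identities, one in $M$ and one on $\partial M$, which involve an auxiliary form $\xi$. Let $\theta$ be the identity of $TM$, viewed as a vector-valued $1$-form. The choice $\xi=\theta^{n-2a}$ gives the existence of the mass. The choice $\xi=X\theta^{n-2a-1}$, where $X$ is a vector field tangent to $\partial M$ with $\nabla X$ close to the identity, turns the mass into a curvature flux that involves only $g$ and $X$. The conditions on $X$ are tensorial, so \emph{the same $X$ serves for every chart}, and the invariance follows.

The ingredients have a long history. The algebra we use is that of double forms \cite{Kul,Labbi}, brought to this subject in \cite{Herz2} and written here with a Berezin integral as in \cite{MQ}. Primitives of $L_a$ built from a connection form go back to Chern \cite{Chern} and were used for the GBC mass in \cite{LN,WWu}. That a mass can be computed as a curvature flux against the position field is known for the ADM mass (Ashtekar--Hansen \cite{AH}, Chru\'sciel \cite{Chr2}, Miao--Tam \cite{MT}, Herzlich \cite{Herz1}), for the GBC mass (Wang--Wu \cite{WWu}), and for half-manifolds when $a=1$ (Chai \cite{Chai}, de Lima--Gir\~ao--Montalb\'an \cite{LGM}). In these formulas the position field and the mass belong to the same chart. What we add is the short boundary identity \eqref{id-bdry}, and the observation that the field may be held fixed while the chart varies; we are not aware of an earlier invariance proof along these lines. As a by-product, the alternative definition of the mass proposed in \cite[Remark 2.1]{WW} is shown to agree with Definition~\ref{def:mass}.

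\medskip

\noindent{\it Plan of the paper.} Section~2 begins by writing the mass as a flux of differential forms. It continues with the two identities (Theorem~\ref{key}), the existence of the mass (Theorem~\ref{exist}) and its invariance (Theorem~\ref{invar}), and ends with the curvature formula (Corollary~\ref{lovelock}).

\section{Existence and invariance of the boundary GBC mass}

Throughout this section
\[
N=n-2a\ge1,\qquad \varepsilon=(a+1)\tau-N>0.
\]
When two charts are compared, $\tau$ is the smaller of their orders. The reflection $x^1\mapsto-x^1$ does not affect $F(R)$, so we may assume that all charts induce the same orientation of the end. We fix one chart $x$ and write $e_i=\partial/\partial x^i$ and $dx=dx^1\wedge\cdots\wedge dx^n$.

\medskip
\noindent\textbf{Algebraic notation.}
We write differential forms with values in $\Lambda TM$ as polynomials in the $2n$ symbols $dx^i,e_j$, \emph{all of which anticommute}. Bidegree $(p,q)$ means degree $p$ in the $dx^i$ and degree $q$ in the $e_j$. The operator $d=dx^i\partial_i$ acts on the coefficients; it is an odd derivation with $d^2=0$. To restrict to $\partial M$ we set $x^n=0$ and $dx^n=0$, but we keep $e_n$. Put
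\[
\theta=dx^ie_i,\qquad \Omega=\tfrac12R_{ij}{}^{kl}\,dx^ie_k\,dx^je_l,\qquad \lambda=L_\beta^\alpha\,dx^\beta e_\alpha\quad(\text{on }\partial M).
\]
These elements are even. Moreover $d\theta=0$, and the restriction of $\theta$ to $\partial M$ does not contain $e_n$.

For an ordinary form $W$ let $[W\,e_1\cdots e_n]=c_0W$, where the constant $c_0$ is fixed by $[\theta^n]=\frac{n!}{N!}\,dx$. The bracket commutes with $d$ and with left multiplication by ordinary forms, and
\begin{equation}\label{kron}
[dx^{i_1}e_{j_1}\cdots dx^{i_k}e_{j_k}\,\theta^{n-k}]=\frac{(n-k)!}{N!}\,\delta^{i_1\cdots i_k}_{j_1\cdots j_k}\,dx.
\end{equation}
Indeed, both sides are alternating in the $i$'s and in the $j$'s, they vanish unless these two sets of indices coincide, and they agree when $i_s=j_s$ for all $s$. The elements $\theta,\Omega,\lambda,\nn$ and the bracket $[\,\cdot\,]_g=\sqrt{\det g}\,[\,\cdot\,]$ do not depend on the chart.

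\medskip
\noindent\textbf{The flux.}
With the chart we associate
\[
\psi=g_{n\alpha}\,e_\alpha e_n,\qquad \omega=g_{jk,l}\,e_k\,dx^je_l+d\psi,\qquad \rho=d\omega.
\]
Let $\kappa$ be the part of $\omega|_{\partial M}$ that contains $e_n$. Thus $\omega$ and $\kappa$ are odd, while $\rho$ is even and closed. The term $d\psi$ is included in order to make $\kappa$ the second fundamental form, in the following sense.

\begin{lem}\label{approx}
We have $\rho=\Omega+O(r^{-2-2\tau})$. On $\partial M$, both $\kappa-2e_n\lambda$ and $\kappa+2\nn\lambda$ are $O(r^{-1-2\tau})$.
\end{lem}

\begin{proof}
By \eqref{decay}, $R_{ij}{}^{kl}=\frac12(g_{jk,il}+g_{il,jk}-g_{ik,jl}-g_{jl,ik})+O(r^{-2-2\tau})$. The four terms contribute equally to $\Omega$, and their total contribution is $g_{jk,il}\,dx^ie_k\,dx^je_l=\rho$. On $\partial M$,
\[
\kappa=(g_{n\beta,\alpha}-g_{\alpha\beta,n}+g_{n\alpha,\beta})\,e_n\,dx^\beta e_\alpha,
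\]
where the last term comes from $d\psi$. The expression in parentheses is $2\Gamma^n_{\alpha\beta}+O(r^{-1-2\tau})$. Finally $\nn=-\nabla x^n/|\nabla x^n|=-e_n+O(r^{-\tau})$, whence $L_{\alpha\beta}=\Gamma_{\alpha\beta}^n/|\nabla x^n|$.
\end{proof}

For $\xi$ of bidegree $(p,N)$, define ordinary forms on the end and on its boundary by
\[
U(\xi)=[\omega\rho^{a-1}\xi],\qquad V(\xi)=(a-1)[\omega\kappa\rho^{a-2}\xi].
\]
The \emph{flux} through a compact oriented hypersurface $\Sigma$ with $\partial\Sigma\subset\partial M$ is
\[
\Phi(\Sigma)=\int_\Sigma U(\theta^N)+\int_{\partial\Sigma}V(\theta^N).
\]
Hemispheres and $\partial M$ are oriented by their outward normals, and $\partial\Sigma$ is oriented as the boundary of $\Sigma$.

All error terms below are controlled by one count. For $k$-forms, write $W\simeq W'$ if $W-W'=O(r^{-k-\varepsilon})$. Each bracket that we estimate consists of $a$ factors of size $O(r^{-p-\tau})$, taken from $\psi,\omega,\kappa,\rho$, and $N$ factors of size $O(r^{1-p})$, such as $\theta$; here $p$ is the form degree of the factor. If the bracket is a $k$-form, it is therefore $O(r^{N-a\tau-k})$. \emph{An error with one further factor $r^{-\tau}$ is then $\simeq0$.} In particular, up to $\simeq$ we may make the substitutions of Lemma~\ref{approx}, exchange $[\,\cdot\,]$ and $[\,\cdot\,]_g$, and replace $g^{ij}$ by $\delta^{ij}$.

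\begin{lem}\label{dict}
We have $[\rho^a\theta^N]\simeq L_a\,dv_g$, and $[\kappa\rho^{a-1}\theta^N]\simeq-2\mathscr B^{a-1}d\sigma_g$ on $\partial M$. Moreover,
\begin{equation}\label{flux}
\Phi(S_R^+)=2F(R)+O(R^{-\varepsilon}).
\end{equation}
\end{lem}

\begin{proof}
Since $\Omega^m=\Rm_I^J\,dx^{i_1}e_{j_1}\cdots dx^{i_{2m}}e_{j_{2m}}$, formula \eqref{kron} gives
\[
[\Omega^a\theta^N]=L_a\,dx,\qquad dx^n\wedge[2e_n\lambda\Omega^{a-1}\theta^N]=2\mathscr B^{a-1}dx.
\]
(A factor $dx^ne_n$ forces all other indices to be tangential.) The first two claims follow, the minus sign arising because $e_n$ points inward.

For an $(n-1)$-form $W$ on the end and an $(n-2)$-form $Z$ on its boundary, we have
\begin{equation}\label{orient}
\begin{aligned}
\int_{S_R^+}W&=\int_{S_R^+}w^i\nu_i\,d\sigma&&\text{if }\ dx^i\wedge W=w^i\,dx,\\
\int_{\partial S_R^+}Z&=\int_{S_R^{n-2}}z^\eta\mu_\eta\,dl&&\text{if }\ dx^n\wedge dx^\eta\wedge Z=z^\eta\,dx.
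\end{aligned}
\end{equation}
In the second line two signs cancel: $e_n$ points inward, and $\partial S_R^+=-\partial(M_R\cap\partial M)$. By Stokes' theorem, the term $d\psi$ of $\omega$ contributes $\int_{\partial S_R^+}[\psi\rho^{a-1}\theta^N]$ to $\int_{S_R^+}U(\theta^N)$. It contributes nothing to $V(\theta^N)$, as $e_n^2=0$. So $\Phi(S_R^+)$ is a sum of three integrals. After the substitutions of Lemma~\ref{approx}, their integrands are evaluated by \eqref{kron}:
\begin{align*}
dx^i\wedge[g_{jk,l}\,e_k\,dx^je_l\,\Omega^{a-1}\theta^N]&=2g_{jk,l}P^{ij}{}_{kl}\,dx,\\
dx^n\wedge dx^\eta\wedge[\psi\,\Omega^{a-1}\theta^N]&=g_{n\alpha}[dx^ne_n\,dx^\eta e_\alpha\,\Omega^{a-1}\theta^N]=2g_{n\alpha}P^{n\eta}{}_{n\alpha}\,dx,\\
dx^n\wedge dx^\eta\wedge[2\omega\,e_n\lambda\,\Omega^{a-2}\theta^N]&=2g_{\beta\alpha,\gamma}[dx^ne_n\,dx^\eta e_\alpha\,dx^\beta e_\gamma\,\lambda\,\Omega^{a-2}\theta^N]=2g_{\beta\alpha,\gamma}Q^{\eta\beta}{}_{\alpha\gamma}\,dx.
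\end{align*}
Here $P^{ij}{}_{kl}$ and $Q^{\eta\beta}{}_{\alpha\gamma}$ stand for $P_a$ and $Q_{a,a-2}$ without their two factors $g^{-1}$. The symmetry $R_{ijkl}=R_{klij}$ gives $P_a^{n\eta n\alpha}=P_a^{n\alpha n\eta}$. By \eqref{orient}, the three integrals are thus twice the three terms of $F(R)$, up to $O(R^{-\varepsilon})$.
\end{proof}

The next two identities are the core of the proof. They have no error terms.

\begin{thm}\label{key}
Let $\xi$ have bidegree $(p,N)$, and suppose that $\xi|_{\partial M}$ does not contain $e_n$. Then
\begin{align}
dU(\xi)+U(d\xi)&=[\rho^a\xi]&&\text{on the end},\label{id-int}\\
U(\xi)+dV(\xi)-V(d\xi)&=a[\kappa\rho^{a-1}\xi]&&\text{on its boundary}.\label{id-bdry}
\end{align}
\end{thm}

\begin{proof}
Identity \eqref{id-int} is the Leibniz rule. On $\partial M$, the parts of $\omega$ and $\rho$ that contain $e_n$ are $\kappa$ and $d\kappa$. In the product $\omega\rho^{a-1}\xi$ exactly one factor must supply $e_n$, and $\xi$ cannot do so. Hence
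\[
U(\xi)=[\kappa\rho^{a-1}\xi]+(a-1)[\omega\,d\kappa\,\rho^{a-2}\xi],
\]
where the normal parts of the remaining factors may be left in place because $e_n^2=0$. By the Leibniz rule,
\[
dV(\xi)=(a-1)[\kappa\rho^{a-1}\xi]-(a-1)[\omega\,d\kappa\,\rho^{a-2}\xi]+V(d\xi).
\]
The sum of these two equations is \eqref{id-bdry}.
\end{proof}

We first take $\xi=\theta^N$.

\begin{thm}\label{exist}
Under the hypotheses of Theorem~\ref{main}, the mass $\mass(g)$ in the chart $x$ exists and is finite. If $\Sigma_R=\{|y|=R\}$ are the hemispheres of any chart at infinity $y$, then the flux $\Phi$ of the chart $x$ satisfies
\[
\mass(g)=\frac{c(n,a)}2\lim_{R\to\infty}\Phi(\Sigma_R).
\]
\end{thm}

\begin{proof}
Fix a large $R_0$. For $R$ large, let $C$ be the compact region between $S_{R_0}^+$ and $\Sigma_R$, and let $C'=C\cap\partial M$. Then $\partial C=\Sigma_R-S_{R_0}^++C'$ and $\partial C'=\partial S_{R_0}^+-\partial\Sigma_R$. Take $\xi=\theta^N$, so that $d\xi=0$. Integrating \eqref{id-int} over $C$ and \eqref{id-bdry} over $C'$, and subtracting, we get
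\begin{equation}\label{stokes}
\Phi(\Sigma_R)-\Phi(S_{R_0}^+)=\int_C[\rho^a\theta^N]-a\int_{C'}[\kappa\rho^{a-1}\theta^N].
\end{equation}
By Lemma~\ref{dict} and the hypotheses, both integrands are absolutely integrable at infinity. So the right side converges, as $R\to\infty$, to the corresponding integrals over $\{r\ge R_0\}$ and $\{r\ge R_0\}\cap\partial M$, which do not depend on $y$. Now take $y=x$ and use \eqref{flux}.
\end{proof}

We next replace one factor $\theta$ by a vector field.

\begin{thm}\label{invar}
Under the hypotheses of Theorem~\ref{main}, $\mass(g)$ is independent of the chart at infinity.
\end{thm}

\begin{proof}
Fix a reference chart $y$ once and for all, with hemispheres $\Sigma_R$ and position field $X=y^i\,\partial/\partial y^i$. By \eqref{decay},
\[
X\text{ is tangent to }\partial M,\qquad |X|_g=O(|y|),\qquad |\nabla X-\mathrm{Id}|_g=O(|y|^{-\tau}),
\]
and $\Sigma_R$ and $\partial\Sigma_R$ have $g$-areas $O(R^{n-1})$ and $O(R^{n-2})$.

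Let $x$ be an arbitrary chart at infinity. In each chart $g$ is uniformly equivalent to the Euclidean metric near infinity. Hence $r=|x|$ and $|y|$ are both comparable to the $g$-distance from a fixed point, and so to each other. In particular, a $k$-form $\simeq0$ has integral $O(R^{-\varepsilon})$ over $\Sigma_R$ when $k=n-1$, and over $\partial\Sigma_R$ when $k=n-2$. Write $X=X^ie_i$ in the chart $x$. Since $\partial_jX^i=\nabla_jX^i-\Gamma^i_{jk}X^k$, we have
\[
X^n=0\ \text{ on }\partial M,\qquad X=O(r),\qquad dX=\theta+O(r^{-\tau}).
\]

Thus Theorem~\ref{key} applies to $\xi=X\theta^{N-1}$, and $d\xi=\theta^N+O(r^{-\tau})$. Integrate \eqref{id-int} over $\Sigma_R$ and \eqref{id-bdry} over the closed manifold $\partial\Sigma_R$. On subtracting, the terms $\int_{\partial\Sigma_R}U(\xi)$ cancel and we are left with
\[
\int_{\Sigma_R}U(d\xi)+\int_{\partial\Sigma_R}V(d\xi)=\int_{\Sigma_R}[\rho^a\xi]-a\int_{\partial\Sigma_R}[\kappa\rho^{a-1}\xi].
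\]
The left side is $\Phi(\Sigma_R)+O(R^{-\varepsilon})$. On the right side we use Lemma~\ref{approx}. Theorem~\ref{exist} then shows that the mass in the chart $x$ is
\begin{equation}\label{intrinsic}
\mass(g)=\frac{c(n,a)}2\lim_{R\to\infty}\bigg(\int_{\Sigma_R}[\Omega^aX\theta^{N-1}]_g+2a\int_{\partial\Sigma_R}[\nn\lambda\,\Omega^{a-1}X\theta^{N-1}]_g\bigg).
\end{equation}
Nothing on the right side depends on $x$.
\end{proof}

Theorems~\ref{exist} and \ref{invar} together prove Theorem~\ref{main}.

Although the proof did not require it, formula \eqref{intrinsic} is easily put into tensor notation. Let
\[
\mathcal E^i_j=-\tfrac12\,\delta^{iI}_{jJ}\,\Rm_I^J,\qquad \mathcal T^\alpha_\beta=\delta^{\alpha iI}_{\beta jJ}\,L_i^j\,\Rm_I^J.
\]
The first is the Lovelock tensor, whose symbol has $2a+1$ columns. The second lives on $\partial M$; its symbol has $2a$ columns and all its indices are tangential.

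\begin{cor}\label{lovelock}
Under the hypotheses of Theorem~\ref{main}, in every chart at infinity,
\[
\mass(g)=\frac{c(n,a)}{n-2a}\lim_{R\to\infty}\bigg(-\int_{S_R^+}\mathcal E^i_j\,x^j\nu_i\,d\sigma+a\int_{S_R^{n-2}}\mathcal T^\alpha_\beta\,x^\beta\mu_\alpha\,dl\bigg).
\]
\end{cor}

\begin{proof}
Take $y=x$ in \eqref{intrinsic}, and replace $\nn$ by $-e_n$ and $[\,\cdot\,]_g$ by $[\,\cdot\,]$. By \eqref{kron} with $k=2a+1$,
\[
dx^i\wedge[\Omega^aX\theta^{N-1}]=-\frac2N\,\mathcal E^i_jx^j\,dx,\qquad
dx^n\wedge dx^\alpha\wedge[-e_n\lambda\,\Omega^{a-1}X\theta^{N-1}]=\frac1N\,\mathcal T^\alpha_\beta x^\beta\,dx.
\]
It remains to apply \eqref{orient}.
\end{proof}

\begin{remark}
The integrability of $L_a$ and $\mathscr B^{a-1}$ was used only to pass to the limit in \eqref{stokes}. If it is dropped, one first subtracts the integrals of these curvatures from both sides. The same two proofs then show that
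\[
2F(R)-\int_{M_R}L_a\,dv_g-2a\int_{M_R\cap\partial M}\mathscr B^{a-1}\,d\sigma_g
\]
has a finite limit, independent of the chart, whenever $\tau>\frac{n-2a}{a+1}$.
\end{remark}

\end{document}
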